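\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\wh}[1]{\widehat{#1}}
\renewcommand{\theenumi}{\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Discontinuity of the Exponential Map\\and Quasimorphisms}
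\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide whether the exponential map of a Fr\'echet Lie group must be smooth when it exists. The answer is negative: there is a Lie group, diffeomorphic to a nuclear Fr\'echet space, whose exponential map is defined everywhere and continuous nowhere. More generally, every homogeneous Borel function on the plane arises by composing an exponential map with a continuous character. This is optimal, because the exponential map is Borel measurable whenever the Lie algebra is a separable Fr\'echet space. For complex Fr\'echet Lie groups, in contrast, we prove that an exponential map is automatically holomorphic. The construction also yields a Fr\'echet Lie group with smooth exponential map in which the Trotter formula fails, and a contractible regular Fr\'echet Lie group that is not generated by the image of its exponential map.
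\end{abstract}

\tableofcontents

\section{Introduction}
Since Milnor's lectures \cite{MIL}, infinite dimensional Lie theory has been developed for groups modeled over locally convex spaces; see \cite{GN,KM,NEEB} for surveys. Beyond Banach spaces, the general theory of ordinary differential equations is not available. The passage from the Lie algebra to the group therefore raises two separate questions. Do the relevant differential equations have solutions? If they do, must the solutions depend smoothly on the data?

Existence can fail. Gl\"ockner \cite{GL} gave Lie groups without nontrivial one-parameter groups over incomplete spaces. Han and Saluta \cite{HS} recently gave a non-regular Lie group, and a Lie group without exponential map, over complete spaces. On the second question, the central result is due to Hanusch \cite{HAN}. He proved that if all $C^k$-curves in the Lie algebra of a Fr\'echet Lie group can be integrated (for some $0\leq k\leq\infty$), then the resulting evolution map is smooth. His argument joins a sequence of curves into a single one. It therefore does not apply to the smallest class considered in \cite{HAN}, that of the constant curves, where the evolution map is the exponential map. In this case, smoothness has remained a separate hypothesis, which is often included in the definition \cite{KM,NEEB}. Here we determine to what extent this hypothesis is needed.

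To state the results, let $G$ be a Lie group with Lie algebra $\mg$. We say that $G$ \emph{has an exponential map} if each $X\in\mg$ is the derivative at $0$ of a smooth homomorphism $c_X\colon\RR\to G$. This homomorphism is unique, and $\exp(X):=c_X(1)$. Nothing is assumed about the dependence on $X$. Our first result is (Corollary \ref{cor:nowhere} in Sect.\ \ref{sec:nowhere})

\begin{introthm}\label{thmA}
There is a Lie group $G$, diffeomorphic to a nuclear Fr\'echet space, that has an exponential map which is discontinuous at every point of $\mg$. Moreover, for each $X$ in an open dense subset of $\mg$, there is $Y\in\mg$ such that $h\mapsto\exp(X+hY)$ is discontinuous at $h=0$.
\end{introthm}

In the language of \cite{HAN}, this group is $C^{\mathrm c}$-semiregular, but neither Mackey $\mathrm c$-continuous nor weakly $\mathrm c$-continuous. Thus Theorem A, Theorem C and Corollary D of that paper have no analogue for constant curves. We know of no earlier example of a Fr\'echet Lie group with a non-smooth exponential map.

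Theorem \ref{thmA} is a special case of a realization theorem. Call $F\colon\RR^2\to\RR$ \emph{homogeneous} if $F(tp)=tF(p)$ for all $t\in\RR$ and $p\in\RR^2$. We prove (Theorem \ref{thm:real} in Sect.\ \ref{sec:real} and Remark \ref{rem:converse} in Sect.\ \ref{sec:auto})

\begin{introthm}\label{thmB}
For a homogeneous function $F\colon\RR^2\to\RR$, the following are equivalent:
\begin{enumerate}
\item $F$ is Borel measurable.
\item There are a Lie group $G$ that is diffeomorphic to a nuclear Fr\'echet space and has an exponential map, a smooth homomorphism $\pi\colon G\to\RR^2$ with $\dd_e\pi$ surjective, and a continuous homomorphism $\chi\colon G\to\RR$, such that
\begin{align*}
\chi(\exp(X))=F(\dd_e\pi(X))\qquad\forall\: X\in\mg.
\end{align*}
\end{enumerate}
The group $G$ can be chosen with smooth exponential map if and only if $F$ is continuous.
\end{introthm}

The necessity of measurability is part of the following positive result (Theorem \ref{thm:auto} in Sect.\ \ref{sec:auto}). Its second part is a short addition to the $C^1$-statement in \cite[Sect.\ 6.2.2]{HAN}.

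\begin{introthm}\label{thmC}
Let $G$ be a Fr\'echet Lie group that has an exponential map.
\begin{enumerate}
\item If $\mg$ is separable, then $\exp$ is Borel measurable.
\item If $\exp$ is continuous, then it is smooth.
\item If $G$ is a complex Lie group, then $\exp$ is holomorphic.
\end{enumerate}
\end{introthm}

Theorem \ref{thmB} is also of interest for continuous $F$. The Trotter formula
\begin{align}\label{eq:trotter}
\textstyle\lim_n\big(\exp(tX/n)\exp(tY/n)\big)^n=\exp(t(X+Y))
\end{align}
is the usual tool for attaching a Lie algebra to a closed subgroup, and it is a standard hypothesis in representation theory \cite{NS}. In \cite[Sect.\ 5]{HAN}, it is derived from weak continuity assumptions on the evolution map. A smooth exponential map turns out to be insufficient (Corollary \ref{cor:trotter} in Sect.\ \ref{sec:trotter}):

\begin{introcor}\label{corD}
There are a contractible nuclear Fr\'echet Lie group $G$ with smooth exponential map, and $X,Y\in\mg$, such that \eqref{eq:trotter} fails for every $t\neq0$. This group has a continuous homomorphism to $\RR$ that is not smooth, and a closed normal subgroup $N$ for which $\{Z\in\mg\mid\exp(\RR Z)\subseteq N\}$ is not closed under addition.
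\end{introcor}

Finally, the construction gives (Corollary \ref{cor:gen} in Sect.\ \ref{sec:trotter})

\begin{introcor}\label{corE}
There is a contractible regular nuclear Fr\'echet Lie group that is not generated by the image of its exponential map.
\end{introcor}

The proof of Theorem \ref{thmB} has two ingredients. The first is a quasimorphism on a group of area preserving isotopies of the one-holed torus, whose value on each flow is a \emph{nonlinear} function of the flux. It is obtained by Polterovich's averaging construction \cite{POL} from a counting quasimorphism of Brooks \cite{BRO}. The idea that such quasimorphisms are constrained on flows, because orbits on a surface do not cross, goes back to Gambaudo and Ghys \cite{GG}. It has been used to show that no bounded number of flows suffices to write every element of certain groups of area preserving maps, see \cite{BKS,BM}; Corollary \ref{corE} reflects this known phenomenon. Functions that arise from quasimorphisms through the exponential map are studied in \cite{EP} under the name of Lie quasi-states.

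The second ingredient starts from a sequence of quasimorphisms whose defects tend to zero. The elements on which their values tend to zero form a subgroup. We give this subgroup a finer Lie group structure \emph{with the same Lie algebra}. For this, we need a version of the Anderson--Kadets homeomorphism $c_0\cong\RR^\NN$ \cite{AND,KAD} whose components depend locally on finitely many coordinates, a property familiar from smooth norms on $c_0$ \cite{BF}. We construct it directly. The procedure can be iterated, which leads through all Borel classes.

\medskip\noindent
The sections have the following contents:
\begin{itemize}\itemsep0pt
\item Sect.\ \ref{sec:prelim} contains conventions and standard facts.
\item Sect.\ \ref{sec:aux} describes the refinement of Lie group structures, and introduces models.
\item Sect.\ \ref{sec:torus} treats the quasimorphism coming from the torus.
\item Sect.\ \ref{sec:real} proves the realization theorem and Theorem \ref{thmA}.
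\item Sect.\ \ref{sec:trotter} proves Corollaries \ref{corD} and \ref{corE}.
\item Sect.\ \ref{sec:auto} proves Theorem \ref{thmC}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
This section collects the notation and the general facts that are used later.

\subsection{Conventions}
Manifolds and Lie groups are modeled over Hausdorff locally convex spaces, and smoothness is meant in Bastiani's sense, as in \cite{GN,HAN,MIL}. We write $\NN=\{1,2,\dots\}$. The space $\RR^\NN$ carries the product topology, and the space $c_0$ of real null sequences carries the supremum norm. We use the following facts.
\begin{itemize}
\item[(F1)] A map into a product of locally convex spaces is smooth if and only if its components are. A map between Fr\'echet spaces is smooth if and only if it takes smooth curves to smooth curves \cite{GN,KM}.
\item[(F2)] Nuclear Fr\'echet spaces are separable, and their closed subspaces and countable products are again nuclear Fr\'echet spaces. They admit smooth partitions of unity \cite[16.10]{KM}. Hence, each continuous real function on such a space is a uniform limit of smooth functions.
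\item[(F3)] If $r_n$ are continuous real functions on a topological space that tend to zero locally uniformly, then $(r_n)_{n\in\NN}$ is a continuous map into $c_0$.
\end{itemize}

\subsection{The Exponential Map}\label{sec:exp}
Let $G$ be a Lie group, with left and right translations $\mathrm L_g$ and $\mathrm R_g$. The right logarithmic derivative of a $C^1$-curve $c$ in $G$ is $\delta^r(c)=\dd_c\mathrm R_{c^{-1}}(\dot c)$. A $C^1$-curve is determined by $\delta^r(c)$ and its initial value \cite{MIL}. The group is \emph{regular} if each $\phi\in C^\infty([0,1],\mg)$ equals $\delta^r(c)$ for a smooth curve with $c(0)=e$, and $\phi\mapsto c(1)$ is smooth. A regular Lie group has a smooth exponential map.

Let $\Xi\colon U\to V\subseteq E$ be a chart with $\Xi(e)=0$, and define the smooth map
\begin{align*}
\upsilon\colon V\times\mg\to E,\qquad (y,X)\mapsto\big(\dd_{\Xi^{-1}(y)}\Xi\circ\dd_e\mathrm R_{\Xi^{-1}(y)}\big)(X).
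\end{align*}
If $G$ has an exponential map, then a continuous curve $y\colon[0,\ell]\to V$ satisfies
\begin{align}\label{eq:ode}
\textstyle y(t)=\int_0^t\upsilon(y(s),X)\,\dd s\qquad\forall\: t\in[0,\ell]
\end{align}
if and only if $\Xi^{-1}(y(t))=\exp(tX)$ for all $t\in[0,\ell]$.

\subsection{Quasimorphisms}
A real function $\nu$ on a group is a \emph{quasimorphism} if its \emph{defect}
\begin{align*}
\textstyle D(\nu):=\sup_{g,h}|\nu(gh)-\nu(g)-\nu(h)|
\end{align*}
is finite. Then $|\nu(g^{-1})+\nu(g)|\leq2D(\nu)$ for all $g$. A quasimorphism $\mu$ is \emph{homogeneous} if $\mu(g^k)=k\mu(g)$ for all $k\in\ZZ$. Homogeneous quasimorphisms are invariant under conjugation and additive on commuting elements. For each quasimorphism $\nu$, the \emph{homogenization} $\mu(g):=\lim_k\nu(g^k)/k$ exists, and it is a homogeneous quasimorphism with $|\mu-\nu|\leq D(\nu)$; see \cite[Sect.\ 2.2]{CAL}. The following is well known.

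\begin{lemma}\label{lem:cont}
A homogeneous quasimorphism $\mu$ on a topological group is continuous if it is bounded on an identity neighbourhood.
\end{lemma}
\begin{proof}
Let $|\mu|\leq C$ on the identity neighbourhood $O$, and fix $h$ and $k\in\NN$. For $g$ near $h$, we have $g^kh^{-k}\in O$. Thus $k\,|\mu(g)-\mu(h)|=|\mu(g^k)+\mu(h^{-k})|\leq C+D(\mu)$.
\end{proof}

\section{Auxiliary Results}\label{sec:aux}
Here we explain how a sequence of quasimorphisms gives rise to a new Lie group. We then define the class of groups within which this procedure will be iterated.

\subsection{Null Sequences}
Call a real function on $c_0\times\RR^\NN$ or on $\RR^\NN\times\RR^\NN$ \emph{finitary} if each point has a neighbourhood on which it is a smooth function of finitely many coordinates. Neighbourhoods refer to the topology of the respective space.

\begin{lemma}\label{lem:kappa}
There is a homeomorphism $\kappa\colon c_0\times\RR^\NN\to\RR^\NN\times\RR^\NN$ such that all coordinates of $\kappa$ and of $\kappa^{-1}$ are finitary.
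\end{lemma}
\begin{proof}
An explicit construction is given in Appendix \ref{app:kappa}.
\end{proof}

By (F1) and the chain rule, we obtain the following for each map $f$ from a manifold to $c_0\times\RR^\NN$:
\begin{align}\label{eq:crit}
\kappa\circ f\text{ is smooth}\quad\Longleftrightarrow\quad f\text{ is continuous, and each coordinate of $f$ is smooth.}
\end{align}

\subsection{Refinement of Lie Group Structures}
\begin{proposition}\label{prop:refine}
Let $K$ be a Lie group, $E$ a Fr\'echet space, and $(\theta,x)\colon K\to E\times\RR^\NN$ a diffeomorphism. Suppose that the components $x_n$ of $x$ are quasimorphisms with $D(x_n)\to0$. Let $\wh G:=K\times\RR^\NN$ be the direct product, and regard $\theta$ and $x$ as maps on $\wh G$. Then
\begin{align*}
G:=\{(g,v)\in\wh G\mid x(g)\in c_0\}
\end{align*}
is a normal subgroup with $\wh G/G\cong\RR^\NN/c_0$. It is a Lie group with respect to the global chart
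\begin{align*}
\Lambda\colon G\to E\times\RR^\NN\times\RR^\NN,\qquad (g,v)\mapsto\big(\theta(g),\kappa(x(g),v)\big),
\end{align*}
and the following statements hold:
\begin{enumerate}
\item A map $f$ from a manifold to $G$ is smooth if and only if it is smooth as a map to $\wh G$, and $x\circ f$ is continuous as a map to $c_0$.
\item The inclusion $\iota\colon G\to\wh G$ is smooth, and $\dd_e\iota$ is an isomorphism of Fr\'echet spaces.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $D(x_n)\to0$, the map $x$ induces a surjective homomorphism $\wh G\to\RR^\NN/c_0$. Its kernel is $G$. The map $\Lambda$ is bijective, so that it defines a manifold structure on $G$, and 1) follows from \eqref{eq:crit}. Applying 1) to $\id_G$, we see that $\iota$ is smooth and that $x\colon G\to c_0$ is continuous.

The multiplication and the inversion of $G$ are therefore smooth as maps to $\wh G$. For $g,h\in G$, write
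\begin{align*}
x_n(gh)=x_n(g)+x_n(h)+r_n(g,h),\qquad x_n(g^{-1})=-x_n(g)+r'_n(g).
\end{align*}
The functions $r_n$ and $r_n'$ are continuous and bounded by $2D(x_n)$. By (F3), the maps $(g,h)\mapsto x(gh)$ and $g\mapsto x(g^{-1})$ are continuous into $c_0$. Hence $G$ is a Lie group by 1).

Let $c$ be a smooth curve in $G$ with $c(0)=e$, such that $\iota\circ c$ has derivative zero at $0$. The coordinates of $\kappa$ are finitary, so $\Lambda\circ c$ has derivative zero at $0$ as well. Thus $\dd_e\iota$ is injective. Next, let $(\xi,a,b)\in E\times\RR^\NN\times\RR^\NN$. Consider the curve in $\wh G$ with coordinates
\begin{align*}
\theta=\theta(e)+t\xi,\qquad x_n=x_n(e)+2^{-n}\sin(2^na_nt),\qquad v=tb.
\end{align*}
By (F3) and 1), it is a smooth curve in $G$. In the coordinates $(\theta,x,v)$ of $\wh G$, its derivative at $0$ is $(\xi,a,b)$. Thus $\dd_e\iota$ is surjective, and 2) follows from the open mapping theorem.
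\end{proof}

\subsection{Models}\label{sec:models}
Let $F\colon\RR^2\to\RR$ be homogeneous. A \textbf{model} of $F$ is a triple $(G,\pi,\mu)$, where
\begin{itemize}\itemsep0pt
\item $G$ is a Lie group that has an exponential map,
\item $\pi\colon G\to\RR^2$ is a homomorphism which is the first component of a diffeomorphism $G\to\RR^2\times E$, for some nuclear Fr\'echet space $E$,
\item $\mu\colon G\to\RR$ is a continuous homogeneous quasimorphism with $\mu\circ\exp=F\circ\dd_e\pi$.
\end{itemize}
The model is called \textbf{smooth} if $\exp$ is smooth. In this case $F$ is continuous, because $\dd_e\pi$ has a continuous linear right inverse.

Given finitely or countably many models $(G_n,\pi_n,\mu_n)$ with $G_n\cong\RR^2\times E_n$, their \emph{fibre product} is the group
\begin{align*}
\textstyle H:=\{(g_n)_n\in\prod_nG_n\mid\pi_n(g_n)\text{ does not depend on }n\}\;\cong\;\RR^2\times\prod_nE_n.
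\end{align*}
We give it the manifold structure of the right side, and denote the common value $\pi_n(g_n)$ by $\pi(g)$. A map to $H$ is smooth if and only if its components in all $G_n$ are smooth. Hence $H$ is a Lie group. Its Lie algebra consists of the families $(X_n)_n$ for which $\dd_e\pi_n(X_n)$ does not depend on $n$.

For a smooth curve $c$ in $G_n$ with $c(0)=e$, we have $\pi_n(c(t))=\int_0^t\dd_e\pi_n(\delta^r(c)(s))\,\dd s$. It follows that $H$ has an exponential map, which is computed componentwise. It is smooth if all the models are smooth. For the same reason, $H$ is regular if all $G_n$ are regular.

\begin{lemma}\label{lem:ops}
The functions that have a model form a vector space. It contains the linear functions, and is invariant under $F\mapsto F\circ L$ for $L\in\mathrm{GL}_2(\RR)$. The same holds for smooth models. Moreover, if $(G,\pi,\mu)$ is a model of $F$, then so is $(G,\varepsilon\pi,\varepsilon\mu)$ for each $\varepsilon>0$.
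\end{lemma}
\begin{proof}
A linear function $F$ has the model $(\RR^2,\id,F)$. If $(G,\pi,\mu)$ is a model of $F$ and $\lambda\in\RR$, then $(G,L^{-1}\circ\pi,\lambda\mu)$ is a model of $\lambda F\circ L$. The last claim is the case $\lambda=\varepsilon$, $L=\varepsilon^{-1}\id$. For the sum of two functions, use the fibre product with $\mu(g_1,g_2):=\mu_1(g_1)+\mu_2(g_2)$.
\end{proof}

The last statement of the lemma is essential for us: it makes the defect as small as we wish without changing $F$.

\section{A Nonlinear Model}\label{sec:torus}
For $p\in\RR^2$, let $\med(p)$ denote the median of the three numbers $p_1,p_2,0$, that is,
\begin{align*}
\med(p)=\begin{cases}\min(p_1,p_2)&\text{if }p_1,p_2>0,\\ \max(p_1,p_2)&\text{if }p_1,p_2<0,\\ 0&\text{otherwise.}\end{cases}
\end{align*}
This function is continuous and homogeneous. The aim of this section is

\begin{proposition}\label{prop:torus}
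The function $\med$ has a model $(P,\pi,\mu)$ in which $P$ is regular. In particular, it has a smooth model.
\end{proposition}

Let $\TT=\RR^2/\ZZ^2$, with area form $\dd A$. Let $\Delta\subseteq\TT$ be the closed disc of radius $1/4$ around $0$, and let $\Sigma$ be the complement of its interior. The fundamental group $\Gamma$ of $\Sigma$ is free on the standard generators $a,b$. Their classes in $H_1(\TT)=\ZZ^2$ are $(1,0)$ and $(0,1)$, and $\partial\Sigma$ represents $aba^{-1}b^{-1}$ up to conjugation and inversion.

\subsection{Simple Closed Curves}
For $w\in\Gamma$ and a reduced word $u$ of length two, let $N_u(w)$ be the number of occurrences of $u$ in the cyclically reduced form of $w$, read cyclically. We set
\begin{align*}
q:=\tfrac12\big(N_{ab}-N_{b^{-1}a^{-1}}\big)+\tfrac12\big(N_{ba}-N_{a^{-1}b^{-1}}\big).
\end{align*}
Both brackets are homogenized counting quasimorphisms, see \cite{BRO} and \cite[Sect.\ 2.3]{CAL}. Hence $q$ is a homogeneous quasimorphism, and $q(O)$ is defined for each oriented closed curve $O$ in $\Sigma$. We write $[O]\in\ZZ^2$ for the homology class of $O$.

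\begin{lemma}\label{lem:simple}
Each oriented simple closed curve $O$ in the interior of $\Sigma$ satisfies $q(O)=\med([O])$.
\end{lemma}
\begin{proof}
If $O$ separates $\Sigma$, then it bounds a disc or is parallel to $\partial\Sigma$. Both sides vanish, because $q(aba^{-1}b^{-1})=\frac12-\frac12=0$.

If $O$ does not separate, then a homeomorphism of $\Sigma$ carries it to the curve representing $a$ \cite[Sect.\ 1.3]{FM}. Thus it represents a member of a basis of $\Gamma$. By \cite{CMZ}, after possibly exchanging $a$ and $b$, such an element is conjugate to $a^{\pm1}$ or to
\begin{align*}
a^{\epsilon}b^{n_1}a^{\epsilon}b^{n_2}\cdots a^{\epsilon}b^{n_r},
\end{align*}
where $\epsilon=\pm1$, and the $n_i$ are nonzero integers of one sign. Both sides of the claim are invariant under the exchange, and both vanish for $a^{\pm1}$. For the displayed word, both equal $\epsilon r$ if $\epsilon$ has the sign of the $n_i$, and both vanish otherwise.
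\end{proof}

\subsection{A Group of Isotopies}
Let $\mb$ be the space of smooth divergence free vector fields on $\TT$ that vanish on $\Delta$. For $X\in\mb$, let $\overline X:=\int_\TT X\,\dd A\in\RR^2$. The map $X\mapsto\overline X$ is surjective, as one sees from fields of the form $(\rho(z_2),0)$ and $(0,\rho(z_1))$.

Let $P$ be the group, under pointwise composition, of all smooth isotopies $f=(f_s)_{s\in[0,1]}$ of $\TT$ with $f_0=\id$, such that each $f_s$ preserves area and fixes $\Delta$ pointwise. Passing to the generating vector field
\begin{align*}
\phi_s=(\partial_sf_s)\circ f_s^{-1}
\end{align*}
identifies $P$ with the nuclear Fr\'echet space $C^\infty([0,1],\mb)$. We use this as a global chart; its inverse is the evolution map. Flows depend smoothly on parameters. Hence a curve $t\mapsto f^t$ in $P$ is smooth if and only if $(t,s,z)\mapsto f^t_s(z)$ is smooth. By (F1), $P$ is a Lie group. If $f^0$ is the identity element, the derivative of such a curve at $t=0$ is
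\begin{align}\label{eq:tangent}
s\mapsto\partial_s\partial_t|_{t=0}\,f^t_s .
\end{align}

Let $t\mapsto\phi^t$ be a smooth curve in the Lie algebra $C^\infty([0,1],\mb)$. Put $\Phi^t_s:=\int_0^s\phi^t_r\,\dd r$, and solve
\begin{align*}
\partial_tf^t_s=\Phi^t_s\circ f^t_s,\qquad f_s^0=\id.
\end{align*}
Then $t\mapsto f^t$ is a smooth curve in $P$. By \eqref{eq:tangent}, applied to $h\mapsto f^{t+h}(f^t)^{-1}$, its right logarithmic derivative is $t\mapsto\phi^t$. The solution depends smoothly on additional parameters, so $P$ is regular by (F1). Writing $\mathrm{Fl}^X_t$ for the flow of $X$, we have in particular
\begin{align}\label{eq:expP}
\textstyle\exp(\phi)_s=\mathrm{Fl}_1^{\Phi_s}\qquad\text{with}\qquad\Phi_s:=\int_0^s\phi_r\,\dd r.
\end{align}

For $f\in P$ with generating field $\phi$, set $\pi(f):=\int_0^1\overline{\phi_s}\,\dd s$. Since the $f_s$ preserve area, $\pi(f)$ is the mean displacement $\int_{[0,1]^2}(\tilde f_1(z)-z)\,\dd A$ of the lifted isotopy $\tilde f$ of $\RR^2$. Thus $\pi$ is a homomorphism. In the global chart it is linear, continuous and surjective, so it is the first component of a diffeomorphism $P\to\RR^2\times\ker\pi$. In the notation of \eqref{eq:expP}, we have $\dd_e\pi(\phi)=\overline{\Phi_1}$.

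\subsection{Proof of Proposition \ref{prop:torus}}
We first define $\mu$. Let $Q$ be a relatively compact Borel set in the universal cover of $\Sigma$ that contains exactly one lift $\hat z$ of each $z\in\Sigma$. Each $f\in P$ restricts to an isotopy of $\Sigma$. Lift this to an isotopy of the universal cover that starts at the identity, and let $\hat f$ be its end point. The map $\hat f$ commutes with the deck group $\Gamma$. Define $w(f,z)\in\Gamma$ by $\hat f(\hat z)\in w(f,z)\cdot Q$. Then
\begin{align}\label{eq:cocycle}
w(fg,z)=w(g,z)\cdot w(f,g_1(z))\qquad\forall\: f,g\in P,\ z\in\Sigma.
\end{align}
A compact set meets only finitely many translates of $Q$. Hence the Borel map $w(f,\cdot)$ has values in a finite set, and one finite set serves for all $f$ whose generating field is bounded by $1$. Thus
\begin{align*}
\textstyle\nu(f):=\int_\Sigma q(w(f,z))\,\dd A(z)
\end{align*}
is well defined, and bounded on an identity neighbourhood. By \eqref{eq:cocycle} and the invariance of area, it is a quasimorphism. Its homogenization $\mu$ is continuous by Lemma \ref{lem:cont}, and $\mu(f)$ depends only on $\hat f$.

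\begin{proof}[Proof of Proposition \ref{prop:torus}]
For $X\in\mb$, let $f^X:=(\mathrm{Fl}^X_s)_{s\in[0,1]}\in P$ and $\zeta(X):=\mu(f^X)$. In \eqref{eq:expP}, the time one maps of the lifts of the fields $\Phi_s$ form the lift of the isotopy $\exp(\phi)$. Hence $\mu(\exp(\phi))=\zeta(\Phi_1)$, and it remains to prove
\begin{align}\label{eq:zeta}
\zeta(X)=\med(\overline X)\qquad\forall\: X\in\mb.
\end{align}
The function $\zeta$ is continuous. The map $t\mapsto f^{tX}$ is a homomorphism, so $t\mapsto\zeta(tX)$ is additive, and hence linear. The fields with $\overline X\in\QQ^2$ are dense in $\mb$. We may therefore assume that $\overline X\in\ZZ^2$.

The closed $1$-form $\dd A(X,\cdot)$ then has integral periods. Thus it equals $\dd h$ for a smooth map $h\colon\TT\to\RR/\ZZ$. For each regular value $c$, the set $h^{-1}(c)$ is a finite disjoint union of periodic orbits of $X$ in the interior of $\Sigma$. We orient them by $X$, and write $\dd\tau$ for the flow time along them. Since $|\dd h|=|X|$, Sard's theorem and the coarea formula show that almost every point of $\{X\neq0\}$ lies on a regular level, and that
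\begin{align}\label{eq:coarea}
\int_{\{X\neq0\}}\psi\,\dd A=\int_{\RR/\ZZ}\ \sum_{O\subseteq h^{-1}(c)}\int_O\psi\,\dd\tau\ \dd c
\end{align}
for each bounded measurable function $\psi$. We use this formula twice.
\begin{itemize}
\item Any two regular levels are homologous, because their difference bounds the preimage of an arc. Moreover, $\int_OX\,\dd\tau=[O]$. So \eqref{eq:coarea}, applied to the components of $X$, gives $\sum_{O\subseteq h^{-1}(c)}[O]=\overline X$ for each regular value $c$. Disjoint curves have intersection number zero. Hence the classes in this sum lie on one line through $0$, and $\med$ is linear on that line. Lemma \ref{lem:simple} yields
\begin{align}\label{eq:level}
\textstyle\sum_{O\subseteq h^{-1}(c)}q(O)=\med(\overline X).
\end{align}
\item By \eqref{eq:cocycle}, the functions $\psi_k:=\frac1k\,q(w((f^X)^k,\cdot))$ are bounded uniformly in $k\in\NN$. They vanish at the zeros of $X$. Suppose that $z$ lies on a periodic orbit $O$ of period $T$. Then $w((f^X)^k,z)=u^{\lfloor k/T\rfloor}u_k$, where $u\in\Gamma$ represents $O$, and the $u_k$ lie in a finite set. Hence $\psi_k(z)\to q(O)/T$. Dominated convergence and \eqref{eq:coarea} give
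\begin{align*}
\textstyle\zeta(X)=\lim_k\int_\Sigma\psi_k\,\dd A=\int_{\RR/\ZZ}\sum_{O\subseteq h^{-1}(c)}q(O)\ \dd c .
\end{align*}
\end{itemize}
Together with \eqref{eq:level}, this proves \eqref{eq:zeta}.
\end{proof}

\section{Realization of Borel Functions}\label{sec:real}
We now prove

\begin{theorem}\label{thm:real}
Each homogeneous Borel function $F\colon\RR^2\to\RR$ has a model $(G,\pi,\chi)$ in which $\chi$ is a homomorphism. If $F$ is continuous, this model can be chosen smooth.
\end{theorem}

The main step is to show that the functions having a model are closed under suitable limits.

\subsection{Limits of Models}
\begin{proposition}\label{prop:limit}
Let $F_n$, $n\in\NN$, be homogeneous functions that have models, and suppose that
\begin{align}\label{eq:fast}
\textstyle\lim_n2^n\big(F_{n+1}(p)-F_n(p)\big)=0\qquad\forall\: p\in\RR^2.
\end{align}
Then $F:=\lim_nF_n$ has a model $(G,\pi,\chi)$ in which $\chi$ is a homomorphism. If the $F_n$ have smooth models, and \eqref{eq:fast} holds uniformly on the unit circle, then this model can be chosen smooth.
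\end{proposition}
\begin{proof}
If $F$ is linear, take $(\RR^2,\id,F)$. Otherwise $F$ is not additive, and so $F_n$ is not additive for large $n$. Replacing finitely many terms by a later one, we may assume that no $F_n$ is additive.

\medskip\noindent\emph{Step 1: Choices.}
By Lemma \ref{lem:ops}, we can choose models $(G_n,\pi_n,\mu_n)$ of $F_n$ with $D(\mu_n)\leq4^{-n}$. By (F2), there are smooth functions $m_n\colon G_n\to\RR$ with $|m_n-\mu_n|\leq4^{-n}$. As $F_n$ is homogeneous and not additive, there are $p,p'$ with $F_n(p+p')-F_n(p)-F_n(p')=1$. Choose preimages $X,Y$ of $p,p'$ under $\dd_e\pi_n$, and set
\begin{align*}
\gamma_n(t):=\exp(t(X+Y))\exp(-tY)\exp(-tX).
\end{align*}
This is a smooth curve in $\ker\pi_n$, and $|\mu_n(\gamma_n(t))-t|\leq2\cdot4^{-n}$ for all $t\in\RR$.

\medskip\noindent\emph{Step 2: Coordinates.}
Let $H$ be the fibre product of the $G_n$, and let $K:=H\times\RR^\NN$ be the direct product. For $(g,u)\in K$, define
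\begin{align*}
g_n':=g_n\gamma_n(u_n),\qquad s_n:=m_n(g_n')-u_n.
\end{align*}
Then $(g,u)\mapsto(g',s)$ is a diffeomorphism of $H\times\RR^\NN$; its inverse is given by $u_n=m_n(g_n')-s_n$ and $g_n=g_n'\gamma_n(u_n)^{-1}$. We have $\pi(g')=\pi(g)$, and Step 1 gives
\begin{align}\label{eq:sn}
|s_n(g,u)-\mu_n(g_n)|\leq4\cdot4^{-n}.
\end{align}
Put $\theta:=(g',s_1)$ and $x_n:=2^n(s_{n+1}-s_n)$. Identifying $H\times\RR$ with the nuclear Fr\'echet space $E:=\RR^2\times\prod_nE_n\times\RR$, we obtain a diffeomorphism $(\theta,x)\colon K\to E\times\RR^\NN$. By \eqref{eq:sn},
\begin{align}\label{eq:xn}
x_n(g,u)=2^n\big(\mu_{n+1}(g_{n+1})-\mu_n(g_n)\big)+r_n(g,u),\qquad|r_n|\leq5\cdot2^{-n},
\end{align}
with continuous functions $r_n$. In particular, $x_n$ is a quasimorphism with $D(x_n)\leq17\cdot2^{-n}$.

\medskip\noindent\emph{Step 3: The group.}
Let $G\subseteq\wh G=H\times\RR^\NN\times\RR^\NN$ be the Lie group from Proposition \ref{prop:refine}. We identify the Lie algebras of $G$ and $\wh G$ by $\dd_e\iota$. The homomorphism $\pi(g,u,v):=\pi(g)$ is the $\RR^2$-component of the global chart $\Lambda$, and the target of $\Lambda$ is a nuclear Fr\'echet space. On $G$, define
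\begin{align*}
\textstyle\chi:=s_1+\sum_{n}2^{-n}x_n=\lim_ns_n .
\end{align*}
This function is continuous, because $s_1$ and $x\colon G\to c_0$ are. By \eqref{eq:sn}, we have $\chi(g,u,v)=\lim_n\mu_n(g_n)$. Since $D(\mu_n)\to0$, it follows that $\chi$ is a homomorphism.

\medskip\noindent\emph{Step 4: The exponential map.}
The group $\wh G$ has an exponential map $\wh\exp$. Let $Z\in\mg$ and $p:=\dd_e\pi(Z)$. By \eqref{eq:xn} and the definition of a model,
\begin{align}\label{eq:xexp}
x_n(\wh\exp(tZ))=t\cdot2^n\big(F_{n+1}(p)-F_n(p)\big)+r_n(\wh\exp(tZ))\qquad\forall\: t\in\RR .
\end{align}
By \eqref{eq:fast} and (F3), $t\mapsto x(\wh\exp(tZ))$ is a continuous curve in $c_0$. By Proposition \ref{prop:refine}, $t\mapsto\wh\exp(tZ)$ is therefore a smooth homomorphism $\RR\to G$ with derivative $Z$ at $0$. So $G$ has an exponential map, $\iota\circ\exp=\wh\exp$, and
\begin{align*}
\textstyle\chi(\exp(Z))=\lim_nF_n(p)=F(p).
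\end{align*}
Hence $(G,\pi,\chi)$ is a model of $F$.

Finally, suppose that the given models are smooth, and that \eqref{eq:fast} is uniform on the unit circle. Then $\wh\exp$ is smooth and the $F_n$ are continuous. For $t=1$, both terms on the right side of \eqref{eq:xexp} are continuous in $Z$, and tend to zero locally uniformly. By (F3) and Proposition \ref{prop:refine}, the map $\exp\colon\mg\to G$ is smooth.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}
We apply Proposition \ref{prop:limit} in two situations:
\begin{itemize}
\item[(L1)] $F_n\to F$ uniformly on the unit circle. After passing to a subsequence with $|F_n-F|\leq4^{-n}$ on the circle, \eqref{eq:fast} holds uniformly there.
\item[(L2)] For each $p$, we have $F_n(p)=F(p)$ for all large $n$. Then \eqref{eq:fast} is obvious.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Suppose first that $F$ is continuous. For $k\geq3$ and $j\in\ZZ$, let $e_j$ be the unit vector that makes an angle of $180j/k$ degrees with the first axis. Then $e_j$ is a positive combination of the linearly independent vectors $e_{j-1},e_{j+1}$. Hence there is $L_j\in\mathrm{GL}_2(\RR)$ that maps $e_{j-1},e_{j+1}$ to positive multiples of $(1,0),(0,1)$, and $e_j$ to $(1,1)$. The function
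\begin{align*}
\textstyle\sum_{j=1}^kF(e_j)\cdot\med\circ L_j
\end{align*}
agrees with $F$ at all $e_j$, and is linear on the sectors between consecutive ones. It has a smooth model by Proposition \ref{prop:torus} and Lemma \ref{lem:ops}. As $k\to\infty$, it converges to $F$ uniformly on the unit circle. Now (L1) proves the theorem for continuous $F$.

Next, regard functions on the projective line $\RR\mathrm P^1$ as functions on $\RR^2$ that are constant on punctured lines through $0$, and vanish at $0$. Let $\mathcal D$ be the set of all Borel sets $A\subseteq\RR\mathrm P^1$ such that $1_A\cdot F$ has a model for each continuous homogeneous $F$. By Lemma \ref{lem:ops} and (L2), $\mathcal D$ is closed under complements and countable disjoint unions, and it contains $\RR\mathrm P^1$. If $A\neq\RR\mathrm P^1$ is open, then the continuous homogeneous functions
\begin{align*}
\min\big(1,\,n\cdot\mathrm{dist}(\cdot,\RR\mathrm P^1\setminus A)\big)\cdot F
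\end{align*}
converge to $1_A\cdot F$ as in (L2). Thus $\mathcal D$ contains the open sets. By Dynkin's theorem, it contains all Borel sets.

Finally, let $F$ be a homogeneous Borel function, and let $\varepsilon>0$. Enumerate the linear functions with rational coefficients as $\ell_1,\ell_2,\dots$. Let $A_i$ be the set of lines for which $i$ is the least index with $|F-\ell_i|<\varepsilon$ on the two unit vectors of the line. The $A_i$ form a Borel partition of $\RR\mathrm P^1$. By (L2), the function $\sum_i1_{A_i}\cdot\ell_i$ has a model. It differs from $F$ by less than $\varepsilon$ on the unit circle. One more application of (L1) gives a model $(G,\pi,\chi)$ of $F$ in which $\chi$ is a homomorphism.
\end{proof}

\subsection{Discontinuity}\label{sec:nowhere}
\begin{corollary}\label{cor:nowhere}
There is a model $(G,\pi,\chi)$ whose exponential map is nowhere continuous. In this model, $h\mapsto\exp(X+hY)$ is discontinuous at $0$ whenever $\dd_e\pi(X)$ and $\dd_e\pi(Y)$ are linearly independent.
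\end{corollary}
\begin{proof}
Let $F(p):=k\cdot p_1$ if $p_1\neq0$ and $p_2/p_1$ is rational with reduced denominator $k\in\NN$, and let $F(p):=0$ otherwise. This is a homogeneous Borel function. It is unbounded on every nondegenerate segment of every affine line that misses $0$, and hence on every nonempty open set. Take a model of $F$ from Theorem \ref{thm:real}. Since $\dd_e\pi$ is open, $\chi\circ\exp=F\circ\dd_e\pi$ is unbounded near each point of $\mg$. Likewise, for $X,Y$ as in the statement, $h\mapsto\chi(\exp(X+hY))$ is unbounded near $0$. Both claims follow, as $\chi$ is continuous.
\end{proof}

This proves Theorem \ref{thmA}, the open dense set being the complement of $\ker\dd_e\pi$.

\begin{remark}
There is no bound on the Borel class of exponential maps either. For a Borel set $A\subseteq\RR$, let $F$ be homogeneous with $F(1,t)=1_A(t)$ and $F(0,1)=0$. In a model of $F$, the preimage of the open set $\{\chi\neq0\}$ under $\exp$ meets an affine line of $\mg$ in a copy of $A$.
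\end{remark}

\section{The Trotter Property and Generation}\label{sec:trotter}
Both remaining applications concern groups with a smooth exponential map.

\begin{corollary}\label{cor:trotter}
Let $(G,\pi,\chi)$ be a smooth model of $\med$ in which $\chi$ is a homomorphism, and let $N:=\ker\chi$. Choose $X,Y\in\mg$ with $\dd_e\pi(X)=(1,0)$ and $\dd_e\pi(Y)=(0,1)$. Then the closed normal subgroup $N$ contains $\exp(\RR X)$ and $\exp(\RR Y)$, but it contains $\exp(t(X+Y))$ only for $t=0$. In particular, \eqref{eq:trotter} fails for all $t\neq0$. Moreover, $\chi$ is not smooth.
\end{corollary}
\begin{proof}
Such a model exists by Theorem \ref{thm:real}. We have
\begin{align*}
\chi(\exp(tX))=\chi(\exp(tY))=0,\qquad\chi(\exp(t(X+Y)))=\med(t,t)=t .
\end{align*}
All products on the left side of \eqref{eq:trotter} lie in the closed set $N$, whereas the right side does not for $t\neq0$. If $\chi$ were smooth, then $\chi\circ\exp=\dd_e\chi$ would be linear.
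\end{proof}

\begin{corollary}\label{cor:gen}
There is a regular Lie group $\wh G$, diffeomorphic to a nuclear Fr\'echet space, with a surjective homomorphism of abstract groups $\wh G\to\RR^\NN/c_0$ that vanishes on the image of the exponential map.
\end{corollary}
\begin{proof}
Carry out the proof of Proposition \ref{prop:limit} with $F_n=\med$ for all $n$, using rescalings of the model from Proposition \ref{prop:torus}. Then all $G_n$ equal $P$, so $H$ and $\wh G=H\times\RR^\NN\times\RR^\NN$ are regular by Sect.\ \ref{sec:models}. By Step 4, the image of $\wh\exp$ lies in $G$; and $\wh G/G\cong\RR^\NN/c_0$ by Proposition \ref{prop:refine}.
\end{proof}

\section{Extension: Measurability and the Complex Category}\label{sec:auto}
We conclude with the properties that an exponential map does have automatically.

\begin{theorem}\label{thm:auto}
Let $G$ be a Fr\'echet Lie group that has an exponential map.
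\begin{enumerate}
\item If $\mg$ is separable, then $\exp$ is Borel measurable.
\item If $\exp$ is continuous, then it is smooth.
\item If $G$ is a complex Lie group, then $\exp$ is holomorphic.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:converse}
In the situation of Theorem \ref{thmB}.2), we have $F=\chi\circ\exp\circ\,\sigma$ for each linear right inverse $\sigma$ of $\dd_e\pi$. Hence $F$ is Borel measurable by Part 1) and (F2), and $F$ is continuous if $\exp$ is. Together with Theorem \ref{thm:real}, this completes the proof of Theorem \ref{thmB}.
\end{remark}

\subsection{Series of Homogeneous Polynomials}
Part 3) rests on a Fr\'echet version of Hartogs' theorem on power series that converge along every line. We use two classical results:
\begin{itemize}
\item P\'olya's inequality \cite{AZ}: If $R$ is a monic complex polynomial of degree $n\geq1$ and $\varrho>0$, then $\{t\in\RR\mid|R(t)|\leq\varrho^n\}$ has measure at most $4\varrho$.
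\item If a series $\sum_nP_n$ of continuous $n$-homogeneous polynomials between complex Fr\'echet spaces converges at each point of a zero neighbourhood, then its sum is holomorphic on a zero neighbourhood \cite[Sect.\ 5]{BS}.
\end{itemize}

\begin{lemma}\label{lem:hartogs}
Let $\mg,E$ be complex Fr\'echet spaces, and let $P_n\colon\mg\to E$, $n\in\NN$, be continuous $n$-homogeneous polynomials. Suppose that for each $X\in\mg$, there is $r>0$ such that $\sum_nr^nP_n(X)$ converges. Then $\sum_nP_n$ converges to a holomorphic map on a zero neighbourhood.
\end{lemma}
\begin{proof}
By assumption,
\begin{align*}
\textstyle u(X):=\sup_{\lambda\in E'}\ \limsup_n|\lambda(P_n(X))|^{1/n}
\end{align*}
is finite for each $X$. We claim that $u$ is bounded on a zero neighbourhood.

Suppose not, and let $\|\cdot\|_1\leq\|\cdot\|_2\leq\dots$ be seminorms defining the topology of $\mg$. Then there are $X_j\in\mg$ with $\|X_j\|_j\leq2^{-j}$ and $\lambda_j\in E'$, such that
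\begin{align}\label{eq:large}
|\lambda_j(P_n(X_j))|>j^n
\end{align}
for infinitely many $n$. The map $X(t):=\sum_jt_jX_j$ is continuous on $[0,1]^\NN$. We equip this cube with the product of the Lebesgue measures, and set for $\alpha\in\NN$
\begin{align*}
S_{\alpha,j,n}:=\{t\in[0,1]^\NN\mid|\lambda_j(P_n(X(t)))|\leq\alpha^n\},\qquad
\textstyle S_{\alpha,j}:=\bigcup_{m}\bigcap_{n\geq m}S_{\alpha,j,n}.
\end{align*}
Let $n$ satisfy \eqref{eq:large}. As a function of $t_j$ alone, $\lambda_j(P_n(X(t)))$ is a polynomial of degree $n$ with leading coefficient $\lambda_j(P_n(X_j))$. By P\'olya's inequality and Fubini's theorem, $S_{\alpha,j,n}$ has measure at most $4\alpha/j$. There are infinitely many such $n$, so the same bound holds for the increasing union $S_{\alpha,j}$. Thus $\bigcap_jS_{\alpha,j}$ is a null set for each $\alpha$. But each $t$ lies in this set as soon as $\alpha>u(X(t))$. Hence the cube is a countable union of null sets, which is absurd. This proves the claim.

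Since $u(zX)=|z|\,u(X)$, we have $u<1/2$ on a zero neighbourhood. For $X$ in this neighbourhood, the sequence $2^nP_n(X)$ is weakly bounded, and hence bounded. So $\sum_nP_n(X)$ converges, and the second result quoted above applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:auto}}
\begin{proof}[Proof of Theorem \ref{thm:auto}]
Let $\Xi\colon U\to V\subseteq E$ and $\upsilon$ be as in Sect.\ \ref{sec:exp}.

\medskip\noindent
1) For $k\in\NN$, the space $\mg\times C([0,1/k],V)$ is open in a separable Fr\'echet space, and hence Polish. The pairs $(X,y)$ that satisfy \eqref{eq:ode} form a closed subset $C_k$. By uniqueness, the projection $C_k\to\mg$ is injective. By the Lusin--Souslin theorem \cite[15.1, 15.2]{KEC}, its image $A_k$ is a Borel set, and its inverse is Borel measurable. For $(X,y)\in C_k$, we have $\exp(X)=\Xi^{-1}(y(1/k))^k$. So $\exp$ is Borel measurable on each $A_k$, and these sets cover $\mg$.

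\medskip\noindent
2) Since $\mg$ is complete, \cite[Sect.\ 6.2.2]{HAN} shows that a continuous exponential map is of class $C^1$, with
\begin{align*}
\textstyle\dd_X\exp(Y)=\dd_e\mathrm L_{\exp(X)}\big(\int_0^1\Ad_{\exp(-sX)}(Y)\,\dd s\big).
\end{align*}
If $\exp$ is of class $C^k$, then the integrand is of class $C^k$ in $(s,X,Y)$. Differentiating under the integral sign, we see that the right side is of class $C^k$ in $(X,Y)$. Thus $\exp$ is of class $C^{k+1}$, and the claim follows by induction.

\medskip\noindent
3) Choose $\Xi$ holomorphic. Then $\upsilon$ is holomorphic, and complex linear in its second argument. Let $X\in\mg$. The complex linear map $\Ad_{\exp(sX)}$ fixes $X$, and hence $iX$. So $\exp(sX)$ commutes with $\exp(tiX)$ for all real $s,t$, and
\begin{align*}
c\colon\CC\to G,\qquad s+it\mapsto\exp(sX)\exp(tiX)
\end{align*}
is a smooth homomorphism. Its differential at $0$ is complex linear, so $c$ is holomorphic. Near $0$, the map $y:=\Xi\circ c$ satisfies $y'=\upsilon(y,X)$. Define holomorphic maps $\upsilon_n\colon V\times\mg\to E$ by
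\begin{align*}
\upsilon_1:=\upsilon,\qquad\upsilon_{n+1}(y,X):=\dd_y\big(\upsilon_n(\cdot,X)\big)(\upsilon(y,X)).
\end{align*}
Then $\upsilon_n$ is homogeneous of degree $n$ in $X$, so $P_n:=\upsilon_n(0,\cdot)/n!$ is a continuous $n$-homogeneous polynomial. By induction, $y^{(n)}=\upsilon_n(y,X)$. Hence
\begin{align}\label{eq:taylor}
\textstyle\Xi(c(z))=\sum_nz^nP_n(X)
\end{align}
on a disc around $0$, whose radius may depend on $X$.

By Lemma \ref{lem:hartogs}, $S:=\sum_nP_n$ is holomorphic on a balanced open zero neighbourhood $O$, and we may assume that $S(O)\subseteq V$. Let $X\in O$. The maps $c$ and $z\mapsto\Xi^{-1}(S(zX))$ are holomorphic on a disc of radius greater than $1$, and they agree near $0$ by \eqref{eq:taylor}. By the identity theorem, they agree at $z=1$. Thus $\exp=\Xi^{-1}\circ S$ on $O$. Since $\exp(X)=\exp(X/k)^k$ for all $k\in\NN$, the exponential map is holomorphic on all of $\mg$.
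\end{proof}

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{lem:kappa}}\label{app:kappa}
We consider the space of null sequences together with bounds for their speed of convergence, and write it as a product in two ways.

\begin{proof}[Proof of Lemma \ref{lem:kappa}]
For $x\in\RR^\NN$, $t\in(0,\infty)^\NN$ and $k\leq n$, let $\sigma^\pm_{k,n}:=t_k+n(2^{-k}\pm x_n)$. Let $W$ be the set of all $(x,t)$ for which all these numbers are positive, that is,
\begin{align*}
W=\big\{(x,t)\in\RR^\NN\times(0,\infty)^\NN\ \big|\ |x_n|<2^{-k}+t_k/n\ \text{ for all }k\leq n\big\}.
\end{align*}
We give $W$ the topology of coordinatewise convergence. If $(x,t)\in W$ and $t_k<C$, then $|x_n|<2^{1-k}$ for all $n\geq\max(k,2^kC)$. Hence $x\in c_0$, and the projection $W\to c_0$ is continuous. Fix a smooth nonincreasing function $\beta\colon(0,\infty)\to[0,\infty)$ that vanishes on $[1,\infty)$ and tends to $\infty$ at $0$.
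\begin{itemize}
\item Define $A\colon W\to\RR^\NN\times\RR^\NN$ by $A(x,t):=(y,(\log t_k)_k)$, where
\begin{align*}
\textstyle y_n:=x_n+\sum_{k\leq n}\big(\beta(\sigma^-_{k,n})-\beta(\sigma^+_{k,n})\big).
\end{align*}
For fixed $t$, the coordinates $x_n$ range independently over the open intervals given by $|x_n|<\min_{k\leq n}(2^{-k}+t_k/n)$. We have $\partial y_n/\partial x_n\geq1$, and $y_n$ tends to $-\infty$ and $+\infty$ at the two ends of the interval. Thus $A$ is bijective. By the inverse function theorem, $x_n$ is a smooth function of $(y_n,t_1,\dots,t_n)$. In particular, $A$ is a homeomorphism.

\item Define $B\colon W\to c_0\times\RR^\NN$ by $B(x,t):=(x,v)$, where
\begin{align*}
\textstyle v_k:=t_k-\beta(t_k)-\sum_{n\geq k}\big(\beta(\sigma^-_{k,n})+\beta(\sigma^+_{k,n})\big).
\end{align*}
Fix $k$ and a point of $c_0$. This point has a neighbourhood $O\subseteq c_0$ for which there is $m\in\NN$ with $n(2^{-k}-|x_n|)\geq1$ for all $x\in O$ and $n>m$. For such $x$ and $n$, and all $t_k>0$, we have $\sigma^\pm_{k,n}>1$. Over $O$, therefore, both the conditions on $t_k$ and the function $v_k$ involve only $x_1,\dots,x_m$ and $t_k$.

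For fixed $x\in c_0$, the coordinates $t_k$ range independently over open half-lines. We have $\partial v_k/\partial t_k\geq1$. At the left end of the half-line, $t_k$ or one of the $\sigma^\pm_{k,n}$ tends to $0$, so that $v_k\to-\infty$. Hence $t_k\mapsto v_k$ maps the half-line bijectively onto $\RR$, and $B$ is bijective. By the inverse function theorem, $t_k$ is a smooth function of $(x_1,\dots,x_m,v_k)$ over $O$. Since the projection $W\to c_0$ is continuous, it follows that $B$ is a homeomorphism.
\end{itemize}
Each coordinate of each of the maps $A$, $A^{-1}$, $B$, $B^{-1}$ is locally a smooth function of finitely many coordinates. This property is preserved under composition of continuous maps. Hence $\kappa:=A\circ B^{-1}$ is as required.
\end{proof}

\end{document}
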